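# Mean field phase diagram of a 2D quasiparticle condensate with the full memory kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decaying condensate fed by a two-dimensional Bose gas obeys a Gross–Pitaevskii equation with a memory term. Its phase diagram has been obtained for a single mode, with the microscopic kernel replaced by a fitted exponential. We remove both restrictions. For any single-peaked gain curve, we prove that the uniform condensate is linearly stable at all wavelengths, densities and couplings if and only if the gain obeys a reflection inequality about the condensate frequency. We then evaluate the microscopic kernel as an explicit series and prove that its gain is single-peaked and obeys this inequality at every reservoir density and temperature. This gives the phase diagram without fitting parameters. The condensate has no oscillatory or modulational instability, and its bistability with the normal state requires a sufficiently sparse mode spectrum.

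## 1 Introduction

Condensates of exciton-polaritons [1] and cavity photons [2] exist only while a pumped reservoir makes up for their decay. They are usually described by Gross–Pitaevskii equations whose gain saturates with density [3, 4] or falls linearly with frequency [5]. When the decay is strong, the whole frequency dependence of the gain matters, and the Keldysh technique leads to an equation with memory [6, 7].

Asriyan, Elistratov and Lozovik [7] derived such an equation for one condensate level in contact with a 2D Bose gas of chemical potential $\mu$. They computed the imaginary part of the self-energy numerically and replaced it by the fit

$$
\Im\Sigma(\omega)=\Lambda^+\frac{\mu-\omega}{\gamma^2+\omega^2}.\tag{1}
$$

The kernel is then exponential, and the dynamics reduces to three ordinary differential equations. Their stability analysis gave a phase diagram with normal, condensed and bistable regions. The authors point out two limitations. The fit is only qualitative, because it misses the high-frequency behaviour, which affects $\Re\Sigma$ at all frequencies. A single level also excludes spatial instabilities.

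For other kernels less is known. Lebreuilly, Chiocchetta and Carusotto [8] derived the Bogoliubov equations for a general kernel and solved them at small momenta. They explained why the lower stationary branch is unstable, and checked the stability of the upper branch numerically for a Lorentzian pump. Ref. [9] gives single-mode stability conditions in a slow-envelope approximation, involving only the slope of $\Sigma$ at the condensate frequency. The spatial simulations of Ref. [10] again use an exponential kernel.

Local conditions cannot settle the question. In nonlinear optics, unequal losses of two sidebands are known to destabilize a continuous wave [11, 12]. The gain far from the condensate frequency must therefore be controlled as well.

In this paper we find the necessary and sufficient condition on the shape of the gain, and prove that the microscopic kernel of Ref. [7] satisfies it. No expansion in the decay rate, the momentum or the reservoir degeneracy is made. The stability results for the fit (1) and for the Lorentzian pump follow as special cases, now at all wavelengths.

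Sec. 2 defines the model and Sec. 3 describes its self-energy. The phase diagram is obtained in Sec. 4, and Sec. 5 deals with small perturbations. Sec. 6 discusses the scope of the results, and Sec. 7 gives explicit decay thresholds. The proofs are in Appendices A and B.

## 2 The model system

We set $\hbar=k_BT=1$ and measure frequencies from the bottom of the reservoir band. The condensate field obeys

$$
i\partial_t\phi=\Big(\varepsilon+\hat\kappa+g|\phi|^2-i\frac\Gamma2\Big)\phi+\int_{-\infty}^t\Sigma(t-t')\,\phi(t')\,dt' .\tag{2}
$$

Here $\varepsilon$ is the detuning, $g>0$ the interaction constant and $\Gamma>0$ the decay rate. The kinetic energy $\hat\kappa$ has eigenvalues $\kappa_{\mathbf k}=\kappa_{-\mathbf k}\ge0$, with $\kappa_0=0$. For uniform fields, (2) is the single-level equation of Ref. [7] at late times.

As in Refs. [8, 10], the kernel is local in space. This is appropriate for polaritons, whose momenta are far below the thermal momenta of the much heavier excitons.

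The reservoir is a stationary ideal gas with fugacity $z=e^\mu\in(0,1)$. In thermal units of momentum, its occupations are $f_i=(e^{q_i^2-\mu}-1)^{-1}$. The second-order self-energy of Ref. [7] has $\Im\Sigma(\omega)=\Lambda I(\omega)$, where

$$
I(\omega)=\int d^2q_1\,d^2q_2\,\big[f_1f_2(1+f_3)-(1+f_1)(1+f_2)f_3\big]\,\delta(\omega+2\mathbf q_1\!\cdot\mathbf q_2),\tag{3}
$$

and $\mathbf q_3=\mathbf q_1+\mathbf q_2$. The coupling is $\Lambda=V_0^2/[(2\pi)^3\lambda_{dB}^4]$, with $V_0$ the contact potential and $\lambda_{dB}$ the thermal length of the reservoir. We call $I$ the gain.

Causality fixes $\Sigma$ in the upper half-plane up to a real constant:

$$
\Sigma(\omega)=\frac\Lambda\pi\int\Big[\frac1{y-\omega}-\frac{y}{1+y^2}\Big]I(y)\,dy .\tag{4}
$$

For a contact interaction the omitted constant depends logarithmically on the cutoff. It is included in $\varepsilon$ together with the Hartree shift. The memory term in (2) is understood as multiplication by (4) in the frequency domain.

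## 3 The self-energy term

### 3.1 Explicit form

The integral (3) can be evaluated as a series (Appendix A.1). With $p=\sqrt{mn}$ and $r=\min(m,n)$,

$$
I(\omega)=\frac{\pi^2}2\sum_{m,n\ge1}\frac{z^{m+n}}{p}\,e^{-p|\omega|}\Big[1-e^{r(\omega-\mu)}\Big].\tag{5}
$$

Every term is positive below $\mu$ and negative above it. For $t>0$ the kernel is

$$
\Sigma(t)=i\pi\Lambda\sum_{m,n\ge1}\Big[\frac{z^{m+n}}{p^2+t^2}-\frac{z^{\max(m,n)}}{p^2+(t+ir)^2}\Big]
\;\underset{t\to\infty}{\simeq}\;-\frac{i\pi\Lambda z}{(1-z)^2\,t^2}.\tag{6}
$$

The in-scattering term with $m=n=1$ has the form $1/(1+t^2)$ of the kernel of Ref. [6] quoted in Ref. [10]. The full memory is algebraic, so no finite sum of exponentials reproduces it.

### 3.2 Shape of the gain

Only two properties of $I$ will be needed.

**(P) Single peak.** The function $I$ is bounded and Lipschitz, and $I\le0$ on $[\mu,\infty)$, where $\mu=+\infty$ is allowed. On $(-\infty,\mu)$ it is positive, analytic, and tends to zero at both ends. There $I'>0$ below a point $\omega_*$ and $I'<0$ above it. We write $I_*=I(\omega_*)$.

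**(R) Reflection inequality** at a frequency $\nu\in[\omega_*,\mu)$:

$$
I(\nu+x)\le I(\nu-x)\qquad\text{for all }x>0 .\tag{7}
$$

Under (P), the set where $I>c$ is an interval $(\alpha_c,\beta_c)$ for each $0<c<I_*$. Putting $\nu+x=\beta_c$ shows that (7) is equivalent to

$$
\alpha_c+\beta_c\le2\nu\qquad\text{for all }0<c<I(\nu).\tag{8}
$$

Hence (R) at the peak implies (R) at every $\nu\in(\omega_*,\mu)$.

A Lorentzian pump satisfies (R) by symmetry. The fit (1) satisfies it too: the midpoint of the interval where $\Im\Sigma>c$ is $-\Lambda^+/2c$, which increases with $c$ up to the peak. For the microscopic gain we prove the following in Appendices A.2–A.4.

**Theorem 1.** *For every $z\in(0,1)$, the gain (3) has property (P). Its peak satisfies*

$$
0<\mu-\omega_*\le\min(\ln2,\;3|\mu|),\tag{9}
$$

*and (R) holds at every $\nu\in[\omega_*,\mu)$.*

## 4 Mean-field phase diagram

In this section $I$ is any gain with property (P). We call a state *stable* if the linearized equation has no mode $e^{-i\omega t}$ with $\Im\omega\ge0$, apart from the global phase rotation. We call it *unstable* if there is a mode with $\Im\omega>0$.

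### 4.1 Stationary points

Let $h(\omega)=\omega-\Sigma(\omega)$. As in Refs. [7, 8], a uniform state $\phi=\sqrt\rho\,e^{-i\nu t}$ solves (2) when

$$
2\Lambda I(\nu)=\Gamma,\qquad g\rho=\Re h(\nu)-\varepsilon .\tag{10}
$$

There is no solution if $\Gamma$ exceeds

$$
\Gamma_c=2\Lambda I_* .\tag{11}
$$

For $\Gamma<\Gamma_c$ the first equation has exactly two roots, $\nu_-<\omega_*<\nu_+$. The corresponding densities are

$$
g\rho_\pm=e_\pm-\varepsilon,\qquad e_\pm=\Re h(\nu_\pm).\tag{12}
$$

Appendix B.1 shows that $e_+-e_->\nu_+-\nu_-$. Thus $\nu_+$ always belongs to the upper, denser state.

**Theorem 2.** *Assume (P) and $0<\Gamma<\Gamma_c$.*

*(a) The lower state is unstable whenever it exists.*

*(b) If (R) holds at $\nu_+$, the upper state is stable whenever it exists, for every $\kappa_{\mathbf k}\ge0$. There is no restriction on $\Lambda$ or $g\rho_+$.*

*(c) If (R) fails at some $\nu\in(\omega_*,\mu)$, there are values of $\Lambda$ and $\varepsilon$ for which the upper state with frequency $\nu$ and $\Gamma=2\Lambda I(\nu)$ is unstable at some $\kappa>0$.*

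The proof is in Appendices B.2–B.4. Note that (R) involves only the imaginary part of the self-energy.

### 4.2 Decaying solution

The modes of the normal state $\phi=0$ are the roots of

$$
h(\omega)=\varepsilon+\kappa_{\mathbf k}-i\Gamma/2 .\tag{13}
$$

They can be counted by the winding-number method that Penrose used for plasmas [13]. The result, proved in Appendix B.1, makes precise the shifted amplification window described in Ref. [8].

**Proposition 3.** *Assume (P). For $\Gamma>\Gamma_c$ the normal state is stable. For $0<\Gamma<\Gamma_c$, Eq. (13) has exactly one root with $\Im\omega>0$ if $e_-<\varepsilon+\kappa_{\mathbf k}<e_+$, and none otherwise. It has a real root only if $\varepsilon+\kappa_{\mathbf k}=e_\pm$.*

### 4.3 Phase diagram

Theorem 1 supplies the hypotheses of Theorem 2(b) for every $\Gamma<\Gamma_c$. For a single level with the microscopic kernel, we therefore obtain the following diagram at any $z$ and $\Lambda$.

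| Phase | Parameters | Normal state | Condensed states |
|---|---|---|---|
| Normal | $\Gamma>\Gamma_c$, or $\Gamma<\Gamma_c$ and $\varepsilon>e_+$ | stable | none |
| Condensate | $\Gamma<\Gamma_c$ and $e_-<\varepsilon<e_+$ | unstable | $\rho_+$ stable |
| Bistability | $\Gamma<\Gamma_c$ and $\varepsilon<e_-$ | stable | $\rho_+$ stable, $\rho_-$ unstable |

The boundaries are given parametrically by

$$
\Gamma=2\Lambda I(\nu),\qquad \varepsilon=\Re h(\nu),\qquad \nu<\mu,\tag{14}
$$

together with the half-line $\Gamma=\Gamma_c$, $\varepsilon<\Re h(\omega_*)$. They meet at the triple point $\nu=\omega_*$. The three phases found in Ref. [7] are thus a property of the microscopic equation, and (4), (5) and (14) locate them without a fit.

When spatial modes are included, the upper state remains stable everywhere. The normal state, however, becomes unstable as soon as one level $\varepsilon+\kappa_{\mathbf k}$ enters the window $(e_-,e_+)$. For $\varepsilon<e_-$ this must happen if the levels extend up to $e_+$ with spacings no larger than $\nu_+-\nu_-$. Bistability between the normal state and the condensate therefore needs a mode spectrum that skips the window. It is absent in an infinite system with a parabolic band.

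## 5 Dynamics

### 5.1 Perturbations of the condensate

For a stationary state, put

$$
U=g\rho,\qquad \xi=\kappa_{\mathbf k}+U,\qquad D(\omega)=h(\nu+\omega)-h(\nu),\qquad \tilde D(\omega)=\overline{D(-\bar\omega)} .
$$

Substitute $\phi=e^{-i\nu t}\big[\sqrt\rho+u\,e^{i\mathbf{kr}-i\omega t}+\bar v\,e^{-i\mathbf{kr}+i\bar\omega t}\big]$ into (2). To first order, $(D-\xi)u=Uv$ and $(\tilde D-\xi)v=Uu$. The modes are therefore the zeros of the Bogoliubov determinant [8]

$$
\mathcal D(\omega)=\big(D(\omega)-\xi\big)\big(\tilde D(\omega)-\xi\big)-U^2 .\tag{15}
$$

To leading order in $\omega$ and $\kappa_{\mathbf k}$,

$$
\mathcal D\simeq2U\big[\kappa_{\mathbf k}+i\Lambda I'(\nu)\,\omega\big].\tag{16}
$$

On the upper branch this gives the familiar diffusive phase mode, $\omega\simeq-i\kappa_{\mathbf k}/(\Lambda|I'(\nu_+)|)$. Theorem 2 controls all the remaining modes.

### 5.2 Sideband instability

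At weak coupling, a mode with Bogoliubov frequency $x=\sqrt{\xi^2-U^2}$ has the growth rate (Appendix B.4)

$$
\Im\omega=\Lambda\,\frac{(\xi-x)\,b_--(\xi+x)\,b_+}{2x}+o(\Lambda),\qquad b_\pm=I(\nu)-I(\nu\pm x).\tag{17}
$$

The loss $b_+$ at the upper sideband damps the mode, whereas the loss $b_-$ at the lower sideband amplifies it. This is the mechanism of Refs. [11, 12]. At high density the two weights become comparable, so stability requires $b_+\ge b_-$, which is (R). Theorem 2(b) shows that this weak-coupling requirement is sufficient at any coupling.

## 6 Discussion

### 6.1 Role of the shape of the gain

A gain peak followed by a loss peak does not by itself guarantee stability. Consider $I=(b-x)\exp(-x-e^{-x})$ with $x=\omega-\mu+b$. This curve is log-concave below $\mu$, has property (P), and has the same overall form as (1).

For large $b$ its peak is near $x=0$, and the ratio of its values at $x=1$ and $x=-1$ tends to $e^{2\sinh1-2}>1$. So (R) fails for $\nu$ near the peak, and Theorem 2(c) applies. Fitting such a curve by (1) would hide a real instability. Theorem 1 rules this out for the 2D Bose reservoir.

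### 6.2 Limitations

Our results concern the mean-field equation (2). Its physical assumptions are a second-order self-energy, a stationary reservoir with sharp levels, and a spatially local kernel. The theorems hold for all $z$ and $\Lambda$, although these assumptions become less accurate at strong degeneracy or coupling.

As in Ref. [7], stability means linear stability. We do not determine basins of attraction, exclude other attractors, or treat noise. In view of the tail in (6), we also do not claim that relaxation is exponential.

## 7 Demonstration

The critical decay rate (11) takes a simple form in two limits. We use the reduced reservoir density $\tilde n=n_{\rm res}\lambda_{dB}^2=-\ln(1-z)/4\pi$.

For a dilute reservoir, the term $m=n=1$ dominates (5) at $\omega<\mu$. This gives

$$
\Gamma_c\simeq\frac{\pi^2}4\Lambda z^3\simeq16\pi^5\Lambda\tilde n^3,\qquad
\nu_\pm\simeq\mu+\ln\frac{1\pm\sqrt{1-\Gamma/\Gamma_c}}2 .\tag{18}
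$$

The bound $\ln2$ in (9) is attained in this limit.

For a degenerate reservoir, $\mu\to0$, the series becomes a Riemann sum. Substituting $m=pt$, $n=p/t$ and integrating over $p$, we find for $v>1$

$$
|\mu|\,I(v\mu)\to2\pi^2\int_1^\infty\Big[\frac1{t^2+vt+1}-\frac1{t^2+vt+v}\Big]dt .\tag{19}
$$

At $v=4$ the integral equals $\ln(2+\sqrt3)/(2\sqrt3)-1/3\approx0.0468$, and its derivative is about $-2\times10^{-4}$. The maximum thus lies just below $v=4$, so the bound $3|\mu|$ in (9) is nearly attained. The threshold is

$$
\Gamma_c\approx1.85\,\Lambda/|\mu|\simeq1.85\,\Lambda\,e^{4\pi\tilde n}.\tag{20}
$$

For polaritons with exciton fraction $|X_0|^2$ and photon lifetime $\tau$, one replaces $\Lambda$ by $|X_0|^2\Lambda$ and sets $\Gamma=(1-|X_0|^2)/\tau$ [7]. A uniform condensate is then impossible when

$$
\tau<\frac{1-|X_0|^2}{2|X_0|^2\Lambda I_*} .
$$

For longer lifetimes it exists and is stable whenever the renormalized detuning is below $e_+$.

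## 8 Conclusion

For a condensate with a single-peaked, frequency-dependent gain, stability at all wavelengths, densities and couplings is equivalent to the reflection inequality (7). The microscopic gain of a 2D Bose reservoir obeys this inequality at every density and temperature. This establishes the three-phase diagram for the unfitted equation, extends the stability of the condensate to spatial perturbations, and shows when bistability survives the presence of many modes. The nonlinear and stochastic dynamics with the algebraic kernel (6) remain open.

## Appendix A. The self-energy term

### A.1 Analytical calculations

Let $a=|\mathbf q_1|$, and let $b$ be the modulus of the component of $\mathbf q_2$ perpendicular to $\mathbf q_1$. The delta function in (3) fixes the parallel component. The measure becomes $2\pi\,da\,db$ on $a,b>0$, with

$$
q_1^2=a^2,\qquad q_2^2=b^2+\frac{\omega^2}{4a^2},\qquad q_3^2=q_1^2+q_2^2-\omega .\tag{A1}
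$$

The Gaussian integral with this measure is

$$
2\pi\iint e^{-mq_1^2-nq_2^2}\,da\,db=\frac{\pi^2}{2p}\,e^{-p|\omega|}.
$$

The bracket in (3) equals $f_1f_2-f_3(1+f_1+f_2)$. Expand each factor as $f_i=\sum_{k\ge1}z^ke^{-kq_i^2}$. The product $f_1f_2$ gives every pair $(m,n)$ the weight $z^{m+n}$. By (A1), the terms $f_3$, $f_3f_1$ and $f_3f_2$ give the pairs with $m=n$, $m>n$ and $m<n$, respectively. Each has weight $z^{\max(m,n)}e^{r\omega}$. This proves (5).

Since $r\le p$, each term and its derivative are bounded by a constant times $z^{\max(m,n)}$. Hence $I$ is bounded and Lipschitz. It is also analytic for $\omega<0$ and vanishes at $-\infty$.

Equation (6) follows term by term from $\Sigma(t)=(i\Lambda/\pi)\int I(\omega)e^{-i\omega t}d\omega$. Its tail uses $\sum_{m,n}z^{\max(m,n)}=z(1+z)/(1-z)^2$.

For the rest of this appendix, let

$$
\delta=-\mu,\qquad s=\mu-\omega>0,\qquad y=s+\delta,\qquad j(s)=I(\mu-s),\qquad F(s)=j(s)/s .
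$$

We need two representations. First, (5) gives

$$
j(s)=\frac{\pi^2}2\sum_{m,n}\frac{z^{m+n+p}}p\big[e^{-ps}-e^{-(p+r)s}\big].\tag{A2}
$$

Because $[e^{-ps}-e^{-(p+r)s}]/s=\int_p^{p+r}e^{-xs}dx$, the function $F$ is the Laplace transform of a positive measure.

Second, put $w_i=q_i^2+\delta$, so that $w_3=w_1+w_2+s$. The bracket in (3) equals $(1-e^{-s})f_1f_2(1+f_3)$, and therefore

$$
j(s)=\frac\pi2\int_0^\infty\!\!\int_0^\infty\frac{\sinh(s/2)\;da\,db}{\sinh(w_1/2)\sinh(w_2/2)\sinh(w_3/2)} .\tag{A3}
$$

We also use the increasing convex function

$$
L(u)=\ln\frac{\sinh(u/2)}{u/2}=\sum_{k\ge1}\ln\Big(1+\frac{u^2}{4\pi^2k^2}\Big),\qquad u>0 .
$$

### A.2 Concavity and uniqueness of the peak

Call a positive function *geometrically convex* if its logarithm is convex in the logarithms of its arguments. Monomials are geometrically convex, and the class is closed under products and convergent sums. Consequently $\sinh$ and $\cosh$ of such a function are geometrically convex. So is $\coth(s/2)$, because its logarithmic slope $-s/\sinh s$ is increasing.

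Prékopa's theorem [14] states that integrating a log-concave function over some of its variables gives a log-concave function of the others. We apply it in the variables $\ln a$ and $\ln b$. The Jacobian $ab$ is log-affine and does not affect concavity.

With $w=w_1+w_2$, the reciprocal of the integrand in (A3) is

$$
\sinh\frac{w_1}2\,\sinh\frac{w_2}2\,\Big[\cosh\frac w2+\sinh\frac w2\,\coth\frac s2\Big].
$$

By (A1), $w_1$ and $w_2$ are sums of monomials in $(s,a,b)$ with positive coefficients. The expression above is therefore geometrically convex, and $\ln j$ is concave in $\ln s$.

Thus the analytic function $sj'/j$ is non-increasing. It tends to $1$ as $s\to0$. It is negative for $s>\ln2$, because each term of (A2) decreases for $s>r^{-1}\ln(1+r/p)$, and this number is at most $\ln2$. Being analytic and non-constant, $sj'/j$ has exactly one zero, $s_*\le\ln2$. This proves (P), with $\omega_*=\mu-s_*$.

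We also need a shifted version. Fix $0<d\le\delta$ and let $\eta=s+d$. We claim that

$$
-\eta\,F'(s)/F(s)\ \text{ is non-decreasing for }\ d<\eta\le1 .\tag{A4}
$$

With $w'=w_1+w_2-d$, the reciprocal of the integrand of $F$ is

$$
\sinh\frac{w_1}2\,\sinh\frac{w_2}2\,\Big[\cosh\frac{w'}2+\sinh\frac{w'}2\,\coth\frac\eta2\Big]\,\eta\,e^{L(\eta)-L(\eta-d)} .
$$

Since $y=\eta+(\delta-d)$, the quantities $w_1$, $w_2$ and $w'$ are sums of positive monomials in $(\eta,a,b)$. Only the last factor needs checking. We have

$$
(\eta\partial_\eta)^2\big[L(\eta)-L(\eta-d)\big]=\eta\int_{\eta-d}^{\eta}\big[L''(u)+\eta L'''(u)\big]du .
$$

For $c=2\pi k$ and $u\le1$, the $k$-th term of $L''$ is $2(c^2-u^2)/(c^2+u^2)^2$. The $k$-th term of $L'''$ is at most $12/(c^2+u^2)^2$ in modulus. As $2(c^2-1)>12$, the integrand is positive. Prékopa's theorem now shows that $\ln F$ is concave in $\ln\eta$, which is (A4).

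### A.3 Position of the peak

We show that $s_*<3\delta$. Write $\mathbf q_{1,2}=\mathbf u\pm\mathbf v$, let $E=4v^2$, and let $\varphi$ be the angle between $\mathbf u$ and $\mathbf v$. The delta function sets $u^2=v^2+y/2$ and leaves a constant multiple of $dE\,d\varphi$. Define

$$
P=E+y+2\delta,\qquad \Delta^2=E^2+2Ey,\qquad Z=P^2-\Delta^2=(y+2\delta)^2+4\delta E .
$$

Then

$$
w_{1,2}=\tfrac12(P\pm\Delta\cos\varphi),\qquad w_3=E+2y+\delta,\qquad 4w_1w_2=P^2\sin^2\varphi+Z\cos^2\varphi ,
$$

and

$$
F\propto\int_0^\infty dE\int_0^\pi d\varphi\;\frac{e^{L(s)-\sum_iL(w_i)}}{w_1w_2w_3}.
$$

Let $\langle\cdot\rangle$ be the average with this weight, and let $V=y\partial_y+\alpha E\partial_E$ with $\alpha=8/9$. Integration by parts in $E$ gives

$$
-\frac{yF'}F=\big\langle V\ln(w_1w_2)+V\ln w_3-\alpha\big\rangle+\Big\langle\sum_iL'(w_i)\,Vw_i-yL'(s)\Big\rangle .\tag{A5}
$$

The second average is non-negative. Indeed, $Vw_3\ge y$ and $w_3>s$, so the term $i=3$ exceeds $yL'(s)$. Also $Vw_{1,2}\ge0$, because $VP>0$ and

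$$
\Delta^2\big[(VP)^2-(V\Delta)^2\big]=(2\alpha-\alpha^2)E^2y^2+2Ey^3\ge0 .
$$

In the first average, write

$$
V\ln(w_1w_2)=(1-\chi)\,V\ln P^2+\chi\,V\ln Z,\qquad \chi=\frac{Z\cos^2\varphi}{4w_1w_2}.
$$

At fixed $E$, the substitution $\tan\psi=(P/\sqrt Z)\tan\varphi$ makes the weight $d\varphi/(w_1w_2)$ uniform in $\psi$ and gives $\chi=\cos^2\psi$. With that weight, $\chi$ has mean $1/2$.

The remaining factor $e^{-L(w_1)-L(w_2)}$ decreases with $\cos^2\varphi$, by convexity of $L$, whereas $\chi$ increases. By Chebyshev's integral inequality, the mean of $\chi$ at fixed $E$ is at most $1/2$.

Now take $s=3\delta$, so that $y=4\delta$, and write $E=\delta x$. Then

$$
V\ln w_3=\alpha,\qquad V\ln P^2=\frac{8+16x/9}{6+x}\ge\frac43,\qquad V\ln Z=\frac{12+8x/9}{9+x}\le\frac43 .
$$

Inserting these in (A5), we get

$$
-\frac{yF'}F\ge\frac12\big\langle V\ln P^2+V\ln Z\big\rangle=\frac43+\Big\langle\frac{2x}{3(6+x)(9+x)}\Big\rangle>\frac43 .
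$$

Hence $-sF'/F>1$, that is, $j'(3\delta)<0$. This completes the proof of (9).

### A.4 The reflection inequality

It suffices to prove (R) at the peak. For $x\ge s_*$ it follows from the signs of $I$. It remains to show that

$$
j\big(s_*(1-\tau)\big)\le j\big(s_*(1+\tau)\big),\qquad 0<\tau<1 .\tag{A6}
$$

Since $F$ is the Laplace transform of a positive measure, there is a random variable $X$ with

$$
M(\theta)\equiv\mathbb E\,e^{\theta X}=F\big(s_*(1-\theta)\big)/F(s_*).
$$

The condition $j'(s_*)=0$ means that $\mathbb EX=1$.

By (9), we may take $d=s_*/3$ in (A4), and then $\eta\le\frac43\ln2<1$ for $s\le s_*$. Comparing the points $s_*(1-\theta)$ and $s_*$ gives

$$
\frac{M'(\theta)}{M(\theta)}\le\frac4{4-3\theta},\qquad0\le\theta<1 .\tag{A7}
$$

Put $Y=X-1$ and $c=\operatorname{artanh}\tau-\tau$. Inequality (A6) reads $(1-\tau)M(\tau)\le(1+\tau)M(-\tau)$, or

$$
\mathbb E\,e^{\tau Y}\le e^{2c}\,\mathbb E\,e^{-\tau Y}.\tag{A8}
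$$

**The range $2/3\le\tau<1$.** Jensen's inequality gives $\mathbb Ee^{-\tau Y}\ge1$. After integrating (A7), it is enough to have

$$
-\tau-\tfrac43\ln(1-3\tau/4)\le2c .
$$

At $\tau=2/3$ the two sides are $\frac43\ln2-\frac23<0.26$ and $\ln5-\frac43>0.27$. Their derivatives are $3\tau/(4-3\tau)$ and $2\tau^2/(1-\tau^2)$. The first is the smaller when $3\tau^2-8\tau+3<0$, which holds on the whole range.

**The range $0<\tau\le2/3$.** Inequality (A8) is equivalent to $\mathbb E\sinh\tau Y\le\tanh c\;\mathbb E\cosh\tau Y$.

Here $c\le\tau^3/[3(1-\tau^2)]\le0.6\,\tau^3$, so $c^3/3\le\tau^7/7$. It follows that $\tanh c\ge c-c^3/3\ge\tau^3/3+\tau^5/5$. As $\mathbb EY=0$ and $\cosh\ge1$, it suffices to prove

$$
\mathbb E\,[\sinh\tau Y-\tau Y]\le\tau^3/3+\tau^5/5 .\tag{A9}
$$

Define $Q(Y)=1+0.9\,(Y-1)e^{2Y/3}$. Inequality (A7) at $\theta=2/3$ says that $\mathbb EQ\le1$. So (A9) follows from the pointwise bound

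$$
\sinh\tau Y-\tau Y\le(\tau^3/3+\tau^5/5)\,Q(Y).\tag{A10}
$$

The minimum of $Q$ is $1-1.35\,e^{-1/3}>0$, so (A10) is immediate for $Y\le0$.

For $Y>0$, divide (A10) by $\tau^3$. The left side is then convex in $\tau^2$ and the right side is linear in $\tau^2$. Only the endpoints $\tau=0$ and $\tau=2/3$ need checking. With $u=2Y/3$, they follow respectively from

$$
Q\ge\tfrac{27}{16}u^3,\qquad Q\ge8(\sinh u-u),\tag{A11}
$$

where the second uses $\frac13(\frac23)^3+\frac15(\frac23)^5=\frac{152}{1215}>\frac18$. The Taylor series of $Q$ is

$$
Q=0.1+0.45u+0.9u^2+0.525u^3+0.1875u^4+0.04875u^5+0.01u^6+\sum_{k\ge7}\frac{0.9(1.5k-1)}{k!}u^k .
$$

For the first inequality in (A11), the arithmetic–geometric mean inequality gives

$$
0.9u^2+0.1875u^4\ge0.82u^3,\qquad 0.45u+0.04875u^5\ge0.29u^3,\qquad 0.1+0.01u^6\ge0.06u^3 .
$$

Hence $Q\ge1.695\,u^3>\frac{27}{16}u^3$.

For the second, the coefficients with $k\ge7$ already exceed $8/k!$. In addition,

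$$
0.01u^4+0.0081u^6\ge0.018u^5,\qquad 0.9u^2+0.1775u^4\ge0.79u^3,\qquad 0.1+0.0019u^6\ge0.02u^3 .
$$

The terms with $k\le6$ therefore sum to at least $1.335u^3+0.06675u^5$, which exceeds $\frac43u^3+\frac1{15}u^5$. This proves (A11), and with it Theorem 1.

## Appendix B. Stability analysis

Throughout this appendix we assume (P). Because $I$ is bounded and Lipschitz, $\Sigma$ is analytic in the upper half-plane, continuous up to the real axis, and $O(\ln|\omega|)$ at infinity. For real $x<\nu<\mu$, Eq. (4) gives

$$
\Re\Sigma(x)-\Re\Sigma(\nu)=\frac\Lambda\pi\,{\rm PV}\!\!\int I(y)K(y)\,dy,\qquad K(y)=\frac{\nu-x}{(y-x)(\nu-y)} .\tag{B1}
$$

The kernel $K$ is positive on $(x,\nu)$ and negative outside, and ${\rm PV}\!\int K\,dy=0$.

### B.1 Decaying solutions

Take $x=\nu_-$ and $\nu=\nu_+$ in (B1), and subtract the constant $I(\nu_+)$ from $I$. The integrand is then positive, so $e_+-e_->\nu_+-\nu_-$.

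Let $e=\varepsilon+\kappa_{\mathbf k}$ and $H(\omega)=h(\omega)-e+i\Gamma/2$. In the upper half-plane, $\Im\Sigma/\Lambda$ is the Poisson integral of $I$ and is at most $I_*$. For $\Gamma>\Gamma_c$ we thus have $\Im H>0$, and there are no roots.

Now let $\Gamma<\Gamma_c$, and follow $H$ counterclockwise around a large upper half-disc. The positive part of $I$ vanishes at infinity, so $\Im H>0$ on the arc. On the real axis $\Im H=\Gamma/2-\Lambda I$.

The image curve therefore meets the real axis only twice. It crosses downwards at $e_--e$ and upwards at $e_+-e$. For $e\ne e_\pm$, the argument principle gives

$$
\Theta(e_+-e)-\Theta(e_--e)
$$

roots, where $\Theta$ is the step function.

For $e=e_\pm$ there is no root with $\Im\omega>0$, since it would persist when $e$ is moved slightly out of the window. A real root must be $\nu_\pm$, and then $e=e_\pm$. This proves Proposition 3.

### B.2 An inequality for the real part

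Suppose that (R) holds at $\nu=\nu_+$. We claim that

$$
\Re\Sigma(x)\ge\Re\Sigma(\nu)\qquad\text{for all }x<\nu_- .\tag{B2}
$$

The negative part of $I$ lies above $\mu$, where $K<0$, so its contribution to (B1) is non-negative.

The positive part is the integral, over $0<c<I_*$, of the indicator functions of the intervals $(\alpha_c,\beta_c)$. One such interval contributes

$$
{\rm PV}\!\!\int_\alpha^\beta K\,dy=\ln\left|\frac{(\beta-x)(\nu-\alpha)}{(\alpha-x)(\beta-\nu)}\right| .\tag{B3}
$$

The logarithmic singularities are integrable in $c$, so the integrations can be interchanged. There are three cases.

1. If $c>I(\nu)$, the interval lies inside $(x,\nu)$, where $K>0$.
2. If $I(x)<c<I(\nu)$, then $x<\alpha<\nu<\beta$. Here $\beta-x>\alpha-x$, and $\nu-\alpha\ge\beta-\nu$ by (8).
3. If $c<I(x)$, then $\alpha<x<\nu<\beta$. Here $\beta-x>\beta-\nu$ and $\nu-\alpha>x-\alpha$.

In each case (B3) is positive, which proves (B2).

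### B.3 Stationary points

**Lower state.** Take $\kappa=0$. On the positive imaginary axis, $\mathcal D(i\sigma)=|D(i\sigma)-U|^2-U^2$ is real. By (16) it behaves as $-2U\Lambda I'(\nu_-)\sigma<0$ for small $\sigma$, and it grows as $\sigma^2$ for large $\sigma$. It therefore vanishes at some $\sigma>0$. This proves Theorem 2(a).

**Upper state.** Let $\nu=\nu_+$ and assume (R). We first show that $\mathcal D$ has no real zero $\omega\ne0$, for any $U>0$ and $\kappa\ge0$. Since $\mathcal D(-\omega)=\overline{\mathcal D(\omega)}$, we may take $\omega>0$. Put $A_\pm=D(\pm\omega)-\xi$, so that

$$
\Im A_\pm=\Lambda\big[I(\nu)-I(\nu\pm\omega)\big].
$$

Property (P) gives $\Im A_+>0$, and (R) gives $\Im A_+\ge\Im A_-$.

At a zero of $\mathcal D$ we would have $A_+\overline{A_-}=U^2$, that is,

$$
A_+=\frac{U^2}{|A_-|^2}\,A_- .
$$

Taking imaginary parts yields $\Im A_->0$ and $|A_-|\le U$. The first of these means that $\nu-\omega<\nu_-$. Then (B2) applies and gives

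$$
\Re A_-\le-\omega-\xi<-U ,
$$

which contradicts $|A_-|\le U$.

At the origin, $\mathcal D(0)=\kappa(\kappa+2U)$. So for $\kappa>0$ there are no real zeros at all.

Now fix $\kappa>0$ and lower $U$ continuously to zero, keeping the function $D$ fixed. At $U=0$ we have $\mathcal D=(D-\kappa)(\tilde D-\kappa)$. The equation $D(\omega)=\kappa$ reads $h(\nu+\omega)=e_++\kappa-i\Gamma/2$. By Proposition 3 it has no root in the closed upper half-plane, and by conjugation neither has $\tilde D=\kappa$.

During the deformation no zero can cross the real axis. None can arrive from infinity either, because $\mathcal D=-\omega^2(1+o(1))$ there, uniformly in $U$. Hence $\mathcal D$ has no zeros with $\Im\omega\ge0$.

For $\kappa=0$, Hurwitz's theorem applied to the limit $\kappa\to0^+$ excludes zeros with $\Im\omega>0$. The only real zero is $\omega=0$. It is simple by (16), and it corresponds to the global phase rotation. This proves Theorem 2(b).

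### B.4 Necessity of the reflection inequality

Fix $\nu\in(\omega_*,\mu)$, $x>0$ and $\xi>x$. Set $U=\sqrt{\xi^2-x^2}$ and $\kappa=\xi-U>0$. For each $\Lambda$, this state is realized by choosing $\Gamma=2\Lambda I(\nu)$ and $\varepsilon=\Re h(\nu)-U$.

The numbers $d_\pm=[\Sigma(\nu)-\Sigma(\nu\pm x)]/\Lambda$ do not depend on $\Lambda$, and $\Im d_\pm=b_\pm$. As $\Lambda\to0$,

$$
\Lambda^{-1}\mathcal D(x+\Lambda\zeta)\to-2x\zeta-(\xi+x)\,d_+-(\xi-x)\,\overline{d_-},
$$

uniformly on compact subsets of $\Im\zeta>0$. The zero $\zeta_0$ of this limit has

$$
\Im\zeta_0=\frac{(\xi-x)\,b_--(\xi+x)\,b_+}{2x},
$$

which is the rate in (17).

If (R) fails at this $x$, then $b_->b_+$, and $\Im\zeta_0>0$ for large $\xi$. By Hurwitz's theorem, $\mathcal D$ then has a zero in the upper half-plane for all sufficiently small $\Lambda$. This proves Theorem 2(c).
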